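# Deterministic Context-Freeness of Parikh Automata

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A language is *bounded* if it is contained in $w_1^*\cdots w_k^*$ for some words $w_i$. It is *bounded semilinear* if, in addition, its set of exponent vectors is Presburger-definable. Ginsburg and Spanier [GS1, GS2] characterized the context-free languages of this kind, and Ginsburg [G] asked whether the characterization can be decided (see also [IS]). Leroux, Penelle and Sutre [LPS] solved the case of integral polyhedra. Cadilhac [C] recently reduced the solvability of polynomial equations over the rationals to the general case.

The same question arises for *deterministic* context-free languages. Determinism is undecidable for arbitrary context-free grammars [GG]. We know of no earlier decision procedure for bounded ones, even inside $a_1^*\cdots a_k^*$.

A natural setting for this question is the class of deterministic Parikh automata [KR]. These are finite automata with a Presburger condition on the number of times each transition is used. They accept all bounded semilinear languages [CFM1] and all commutative semilinear languages. Regularity of their languages is decidable [CFM2]. The passage from bounded to unbounded languages is related to a conjecture of Fliess, studied in [BBL], that context-freeness of a commutative language can be tested on its bounded parts.

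We show that it is **decidable** whether a deterministic Parikh automaton accepts a deterministic context-free language. When it does, a deterministic pushdown automaton can be computed. This settles the deterministic counterpart of Ginsburg's problem, which we show to be **coNP-complete** for quantifier-free formulas. The main step is a deterministic analogue of Fliess's statement: the language of such an automaton is deterministic context-free as soon as its intersections with the bounded regular languages are. We obtain no complexity bound for general automata, and we do not address Ginsburg's original question.

## 2 Notations

### 2.1 Vectors

Inequalities and congruences between vectors are componentwise. The ring of profinite integers is written $\widehat{\mathbb Z}$. An element of it is a coherent choice of a residue modulo every $N\ge1$, and $\widehat{\mathbb Z}$ is compact. For a finite set $A$ and $r\in\widehat{\mathbb Z}^A$, let
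$$U_N(r)=\{n\in\mathbb N^A;\ n\ge N,\ n\equiv r \pmod N\}.$$

The Presburger-definable subsets of $\mathbb N^d$ are the finite unions of linear sets $b+\mathbb Np_1+\dots+\mathbb Np_l$ [GS2]. They are also, effectively, the sets defined by *quantifier-free formulas*, that is, Boolean combinations of linear inequalities and congruences.

### 2.2 Pushdown automata

We write DPDA for deterministic pushdown automaton and DCFL for the languages that these automata accept. The top of a stack is on the right. We use the following classical facts [GG, HU].

- DCFLs are effectively closed under complement, intersection with regular languages, inverse sequential maps, and addition or removal of an endmarker.
- A DPDA can be assumed to read all its input and to have no infinite sequence of $\varepsilon$-moves. Acceptance can be made to depend only on the state reached after the last $\varepsilon$-move.
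- Allowing a DPDA to test its whole stack for membership in regular languages does not enlarge the class.

A DPDA with such tests is called a *machine*.

### 2.3 Parikh automata

A *constrained automaton* is a deterministic, possibly incomplete, finite automaton with states $Q$, initial state $q_0$ and transitions $T$, together with a set $X\subseteq\mathbb N^T$. The *vector* $\psi(\pi)\in\mathbb N^T$ of a path $\pi$ counts its transitions. A word is accepted if its run ends in a final state and has its vector in $X$. When $X$ is Presburger-definable we speak of a *deterministic Parikh automaton*; this agrees with the usual definition [CFM1]. Until Section 7, the set $X$ is arbitrary.

We add a state $q_f$ without outgoing transitions. From each final state we add an *end transition* to $q_f$, which $X$ ignores. Let $L$ be the set of paths $\pi$ from $q_0$ to $q_f$ with $\psi(\pi)\in X$. By the closure properties above, the accepted language is a DCFL if and only if $L$ is. The same holds after restriction to a regular set of runs, so we work with $L$.

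For $q\in Q$ and $x\in\mathbb N^T$, let $R(q,x)$ be the set of paths $\pi$ from $q$ to $q_f$ with $x+\psi(\pi)\in X$. We write $x\sim_qx'$ if $R(q,x)=R(q,x')$. For every path $\pi$ from $q$ to $q'$,
$$x\sim_q x'\ \Longrightarrow\ x+\psi(\pi)\sim_{q'}x'+\psi(\pi).\tag{1}$$

Let $S\subseteq T$. An *$S$-flow* from $q$ to $q'$ is a vector of $\mathbb N^S$ with the same balance, at every state, as a path from $q$ to $q'$. An $S$-flow from $q$ to $q$ is a sum of vectors of simple cycles of $S$. If $S$ is strongly connected and touches $q$, then by Euler's theorem every $S$-flow $f\ge1$ from $q$ to $q'$ is the vector of a path from $q$ to $q'$.

# Part I. Schemes

## 3 Periods

This section introduces schemes, which describe families of long paths, and the directions along which their residuals do not change. Chains of strongly connected graphs are familiar from the theory of vector addition systems [K].

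### 3.1 Schemes

A *block* at a state $q$ is one of the following:

- a non-empty strongly connected set of transitions touching $q$, whose *symbols* are its simple cycles;
- a non-empty cycle $v$ on $q$, viewed as a circular graph, whose only symbol is $v$. Such a block is called a *loop*.

In both cases, if $k_c\ge1$ for every symbol $c$, then $\sum_ck_c\psi(c)$ is the vector of a cycle on $q$. A block is *over $S$* if it only uses transitions of $S$.

A *scheme* is an expression $\xi=u_0G_1u_1\cdots G_mu_m$ together with *counts* $r_i\in\widehat{\mathbb Z}^{A_i}$. Here $u_0u_1\cdots u_m$ is a path from $q_0$, $G_i$ is a block at the last state of $u_{i-1}$, and $A_i$ is the set of symbols of $G_i$. Let $A$ be the disjoint union of the $A_i$, and let $r=(r_1,\dots,r_m)$. For $n\in\mathbb N^A$ put
$$x_\xi(n)=\psi(u_0\cdots u_m)+\sum_{c\in A}n_c\psi(c).$$

We write $U_N(\xi)$ for $U_N(r)$, and $\sim$ for $\sim_q$ when $q$ is the last state of $\xi$. Appending a path $\pi$ or a block $G$ gives schemes $\xi\pi$ and $\xi G$. We often identify a symbol with its vector. The symbols of $\xi$ generate a lattice $\Lambda_\xi$ and a rational vector space $E_\xi$.

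**Definition 3.1.** A vector $z\in\Lambda_\xi$ is a *period* of $\xi$ if there are $N,\theta\ge1$ such that $x_\xi(n)\sim x_\xi(n)+Nz$ for all $n\ge\theta$ with $n\equiv r\pmod N$. The space spanned by the periods is written $W_\xi$.

If $z=\sum p_c\psi(c)$, then $x_\xi(n)+Nz=x_\xi(n+Np)$. So $N$ can be replaced by any of its multiples, at the price of increasing $\theta$. The periods therefore form a group. A vector of $\Lambda_\xi$ is a period as soon as one of its positive multiples is. Hence the periods are exactly the elements of $\Lambda_\xi\cap W_\xi$.

**Lemma 3.2.** There is $N$ such that $x_\xi(n)\sim x_\xi(n')$ for all $n,n'\in U_N(\xi)$ with $x_\xi(n)-x_\xi(n')\in W_\xi$.

*Proof.* Let $V$ be the group of those $p\in\mathbb Z^A$ with $\sum p_c\psi(c)\in W_\xi$. By Dickson's lemma, $V$ has a finite subset such that each $p\in V$ is a sum of elements of this subset lying in the same closed orthant as $p$. Choose $N_0$ and $\theta$ that work for all elements of the subset. Let $N\ge\theta$ be a multiple of $N_0$.

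Decompose $(n'-n)/N_0\in V$ in this way. This leads from $n$ to $n'$ through vectors that lie componentwise between them and are congruent to $r$ modulo $N_0$. Each step preserves $\sim$. ∎

### 3.2 Comparing schemes

A scheme $\xi'$, with counts $r'$, *precedes* $\xi$ if $E_{\xi'}\subseteq E_\xi$ and the following holds for all $N,\theta$. Whenever $n\equiv r\pmod N$ and all components of $n$ are large enough, we can write
$$x_\xi(n)=x_{\xi'}(n')+\psi(\pi),$$
where $n'\ge\theta$, $n'\equiv r'\pmod N$, and $\pi$ is a path from the last state of $\xi'$ to the last state of $\xi$.

**Lemma 3.3.** If $\xi'$ precedes $\xi$, then $W_{\xi'}\subseteq W_\xi$. In particular:

1. $W_\xi\subseteq W_{\xi\pi}$ and $W_\xi\subseteq W_{\xi G}$.
2. $W_{\xi G}$ does not depend on the counts of $G$.
3. If $S$ is a block of the first kind and $G$ is over $S$, then $W_{\xi G}\subseteq W_{\xi S}$.

*Proof.* A period of $\xi'$ has a positive multiple in $\Lambda_\xi$. By (1), this multiple is a period of $\xi$. Item 1 is immediate.

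For items 2 and 3, fix one admissible value for the last block of the scheme that is to precede. Any sufficiently large value for the last block of the other scheme exceeds it by the vector of a cycle. ∎

### 3.3 Saturation

Once all transitions of a strongly connected set have been used often enough, its periods apply everywhere inside it.

**Lemma 3.4.** Let $S$ be a non-empty strongly connected set touching the last state $q$ of $\xi$. There are $N,\theta$ with the following property. Let $n,n'\in U_N(\xi)$, and let $f,f'\ge\theta$ be $S$-flows from $q$ to a state $q'$ with $f\equiv f'\pmod N$. If
$$x_\xi(n)+f-x_\xi(n')-f'\in W_{\xi S},$$
then $x_\xi(n)+f\sim_{q'}x_\xi(n')+f'$.

*Proof.* Give $S$ the counts $0$, and take $N$ from Lemma 3.2 for $\xi S$. Let $A_S$ be the set of simple cycles of $S$. Put $\theta=|Q|N^{|T|}+N|A_S|$.

The flow $f$ is the vector of a path. Hence there is a path $\rho$ in $S$ from $q$ to $q'$, of length less than $|Q|N^{|T|}$, with $\psi(\rho)\equiv f\pmod N$. The vector
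$$\frac{f-\psi(\rho)}{N}-\sum_{c\in A_S}\psi(c)$$
is an $S$-flow from $q$ to $q$. Thus $f=\psi(\rho)+\sum_c k_c\psi(c)$ with $k\in U_N(0)$. The flow $f'$ has such an expression with the same $\rho$. Apply Lemma 3.2 to $\xi S$, and then (1) to $\rho$. ∎

## 4 Obstructions

We now single out schemes that no DPDA can process. Informally, each of their blocks has to be pushed on top of the previous one, and the last block still matters when the input ends.

Two vectors $z,z'$ *cancel modulo* a space $W$ if $\alpha z+\beta z'\in W$ for some $(\alpha,\beta)\in\mathbb N^2\setminus\{0\}$. A vector of $W$ cancels with every vector. For a scheme $\xi$, let $\xi_i=u_0G_1\cdots u_{i-1}G_i$.

**Definition 4.1.** A scheme is *free* if the following hold for every $i$.

- (F1) Either $G_i$ is a loop whose vector is not in $W_{\xi_i}$, or the symbols of $G_i$ span a space of dimension at least $2$ modulo $W_{\xi_i}$.
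- (F2) If $i>1$, some symbol of $G_{i-1}$ and some symbol of $G_i$ do not cancel modulo $W_{\xi_i}$.

An *obstruction* is a free scheme $\xi$ that ends in $q_f$, has $m\ge1$ blocks, and has a symbol of $G_m$ outside $W_\xi$. It is *flat* if all its blocks are loops.

Freeness does not depend on $u_m$. By Lemma 3.3, it does not depend on $r_m$ either.

**Example 4.2.** Consider $\{a^n\#b^n\}\cup\{a^n\#b^{2n}\}$. The loop $a$, the transition $\#$, the loop $b$ and the end transition form a flat obstruction with counts $0$. Indeed, no non-zero direction preserves both of the lines $y=x$ and $y=2x$.

### 4.1 Flattening

**Lemma 4.3.** If there is an obstruction, then there is a flat one.

*Proof.* Let $\xi$ be an obstruction. Let $N_0$ satisfy Lemma 3.2 for $\xi$ and for all the $\xi_i$. Call a symbol of $G_i$ *trivial* if it lies in $W_{\xi_i}$.

For each $i$, list the non-trivial symbols of $G_i$, with repetitions allowed, so that consecutive ones do not cancel modulo $W_{\xi_i}$. By (F1) this is possible with any prescribed non-trivial first and last symbols: between two opposite symbols, insert one that is independent of them. We prescribe the first and last symbols to be the witnesses of (F2) and of the final condition on $G_m$. These witnesses are non-trivial because $W_{\xi_1}\subseteq\dots\subseteq W_{\xi_m}\subseteq W_\xi$.

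Replace $G_i$ by a cycle of $G_i$ that visits all its vertices and meets the listed symbols in order. Attach the listed symbols to it as loops. The vector of this cycle has the form $\sum k_c\psi(c)$. By inserting copies of symbols, we arrange that $k_c\in U_{N_0}(r_c)$ for every trivial $c$. For each non-trivial $c$, give its loops counts whose sum is $r_c-k_c$.

Let $\zeta$ be the resulting scheme, and let $\zeta^{(i)}$ be its prefix that replaces $\xi_i$. We claim that $W_{\zeta^{(i)}}\subseteq W_{\xi_i}$.

Let $z$ be a period of $\zeta^{(i)}$, with a modulus $N$ divisible by $N_0$. Write $z=\sum p_c\psi(c)$ over the non-trivial symbols. Let $n\equiv r\pmod N$ be large, and obtain $\bar n$ by replacing $n_c$ with $k_c$ for each trivial $c$. Then $x_{\xi_i}(\bar n)$ is a value of $x_{\zeta^{(i)}}$ at a large argument with the right residues. Using Lemma 3.2 at both ends,
$$x_{\xi_i}(n)\sim x_{\xi_i}(\bar n)\sim x_{\xi_i}(\bar n+Np)\sim x_{\xi_i}(n+Np).$$
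This proves the claim. The same argument gives $W_\zeta\subseteq W_\xi$.

By Lemma 3.3, the period space of every prefix of $\zeta^{(i)}$ is contained in $W_{\xi_i}$. So $\zeta$ is an obstruction. ∎

### 4.2 Pushdown automata on a flat scheme

The next proof uses the classical analysis of a DPDA on a periodic input.

**Proposition 4.4.** If there is a flat obstruction, then $L\cap B$ is not a DCFL for some bounded regular language $B$.

*Proof.* For each state $q$, choose a bounded regular set $C_q$ of paths from $q$ to $q_f$ that has the same vectors as the set of all such paths. To obtain one, take finitely many short paths and attach to them, as loops, all the simple cycles that they meet.

Let $\zeta$ be a flat obstruction with loops $v_1,\dots,v_m$ on states $q_1,\dots,q_m$. Let $B$ be the union of $u_0v_1^*\cdots v_m^*u_m$ and of the languages $u_0v_1^*\cdots u_{j-1}v_j^*C_{q_j}$. Suppose that a DPDA, normalized as in Section 2.2, accepts $L\cap B$. If two paths of $u_0v_1^*\cdots v_j^*$ lead it to the same configuration, then their vectors are $\sim_{q_j}$-equivalent.

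We prove the following statement by induction on $j$.

> There are $N$, an integer $a\equiv r_j\pmod N$, a state $p$, and stack words $\sigma\neq\varepsilon$ and $\tau$ with this property. For all $n\in U_N(r_1,\dots,r_{j-1})$ and $k\ge0$, the path with exponents $(n,a+Nk)$ leads to the configuration $(p,\gamma_n\sigma^k\tau)$, where $\gamma_n$ does not depend on $k$.

Assume it for some $j<m$. Consider the run on $u_jv_{j+1}^\omega$ from state $p$ with the left-infinite stack $\cdots\sigma\sigma\tau$. For $j=0$, use the initial configuration instead; then only the second case below occurs. The *phase* of the run is its position in $u_j$ or in the current copy of $v_{j+1}$.

*First case: the run pops arbitrarily deep.* For each boundary between two copies of $\sigma$, consider the first time at which it is exposed. Two of these times have the same state and phase. Between them, the run removes $\alpha\ge1$ copies of $\sigma$ and reads $\beta\ge0$ copies of $v_{j+1}$.

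For large exponents, adding $\alpha N$ to exponent $j$ and $\beta$ to exponent $j+1$ therefore leaves the configuration unchanged. Thus $v_j$ and $v_{j+1}$ cancel modulo $W_{\zeta_{j+1}}$, contrary to (F2).

*Second case: the stack height is bounded below.* There are infinitely many times after which the height never falls below its current value. Two of them have the same state, top symbol $Z$ and phase. Between them, the run replaces $Z$ by a word $\sigma'Z$ and reads $\beta$ copies of $v_{j+1}$. It then repeats this behaviour forever. We have $\beta\ge1$, since there are no infinite $\varepsilon$-runs.

If $\sigma'$ were empty, $v_{j+1}$ would lie in $W_{\zeta_{j+1}}$, contrary to (F1). So $\sigma'\ne\varepsilon$. The statement follows for $j+1$, with a large common multiple of $N$ and $\beta$ as the new modulus.

Finally, let the DPDA read $u_m$ from the infinite stack obtained for $j=m$. If it pops arbitrarily deep, the argument of the first case applies with $\beta=0$. Otherwise it stops in a state that does not depend on $k$, for large $k$. In both cases $v_m\in W_\zeta$, a contradiction. ∎

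# Part II. From Parikh Automata to Pushdown Automata

## 5 Solvers

In the absence of obstructions we must construct a DPDA. The following example explains why a block is stored as an arbitrary word over its symbols.

**Example 5.1.** Let $w$ range over $\{a,b\}^*$. The language $\{w\#a^{|w|_a}\}\cup\{w@b^{|w|_b}\}$ is accepted by a deterministic Parikh automaton. It is also a DCFL, because a DPDA can push $w$ and decide later which letter to count. Two independent quantities are kept while $w$ is read.

A *stack for $n\in\mathbb N^A$* is a word of $A_1^*\cdots A_m^*$ with $n_c$ occurrences of each symbol $c$.

**Definition 5.2.** A scheme $\xi$ with last state $q$ is *solved* if there are $N$ and a machine, called a *solver*, with the following property. For every $n\in U_N(\xi)$, the machine started on any stack for $n$ accepts $R(q,x_\xi(n))$. A scheme is *critical* if it is free and not solved.

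The empty scheme is free. It is solved exactly when $L$ is a DCFL.

Let $\xi[r']$ be $\xi$ with $r_m$ replaced by $r'$. For $k\in\mathbb N^{A_m}$ with $k\ge1$, let $\xi{\downarrow}k$ be $\xi$ with $G_m$ replaced by a fixed cycle of $G_m$ with vector $\sum k_c\psi(c)$. This cycle becomes part of the last path, so $\xi{\downarrow}k$ has $m-1$ blocks. Both operations preserve freeness.

**Lemma 5.3.**

1. If $\xi$ is solved, then so is $\xi\pi$.
2. Suppose that $\xi[r']$ is solved for all $r'$ in a closed set $\Omega$. Then there are $N$ and a single machine that is a solver, with modulus $N$, for all these schemes.
3. A machine can simulate another machine on a stack obtained from its own by applying a morphism and adding a fixed word on top.

*Proof.* For 1, feed $\pi$ to the solver first. For 2, cover $\Omega$ by finitely many of the residue classes supplied by the solvers. Take a common multiple of their moduli, and select a solver by a regular test. For 3, translate each stack cell when it is exposed. Regular tests on the translated stack are regular tests on the actual one. ∎

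Let $S\subseteq T$ and $N\ge1$. An *$(S,N)$-successor* of $\xi$ is a scheme of one of the forms
$$\xi[r']\pi,\qquad \xi G\pi,\qquad(\xi{\downarrow}k)\pi.$$
Here $\pi$ is a path in $S$, $G$ is a block over $S$ with arbitrary counts, $r'\equiv r_m\pmod N$, and $k\in U_N(r_m)$. When $m=0$, the first form means $\xi\pi$ and the third is absent.

An *$(S,N)$-descendant* of a critical scheme is obtained by a finite, possibly empty, chain of successors **all of which are critical**. An $(S',N')$-descendant is an $(S,N)$-descendant whenever $S'\subseteq S$ and $N$ divides $N'$.

**Remark 5.4.** Let $\eta$ be obtained from $\xi$ by any chain of $(S,N)$-successors. For every $n'\in U_N(\eta)$ we have
$$x_\eta(n')=x_\xi(n)+f,$$
where $n\in U_N(\xi)$ and $f$ is an $S$-flow between the two last states. The class of $f$ modulo $N$ does not depend on $n'$. Moreover, $f$ is at least the sum of the vectors of the appended paths. All this follows by induction on the chain.

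## 6 Leaving a Set of Transitions

This section contains the main construction. It shows that a critical scheme can be moved out of any set of transitions while remaining critical.

**Proposition 6.1.** Let $S\subseteq T$ contain no end transition, and let $N\ge1$. Let $\xi$ be a critical scheme that does not end in $q_f$. Then there are an $(S,N)$-descendant $\eta$ of $\xi$ and a transition $t\notin S$ such that $\eta t$ is critical.

*Proof.* We use induction on $|S|$. If all the schemes $\xi t$ were solved, a machine could read one transition and start the corresponding solver, so $\xi$ would be solved. This settles the case $S=\emptyset$.

Let $S\neq\emptyset$. Assume for a contradiction that
$$\eta t\text{ is solved for every descendant }\eta\text{ and every }t\notin S\text{ leaving its last state.}\tag{2}$$
This assumption persists if $\xi$ is replaced by a descendant or $N$ by a multiple.

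**Step 1: waiting.** Let $\eta$ be a descendant, let $N'$ be a multiple of $N$, and let $s\in S$. Apply the induction hypothesis to $\eta$, $N'$ and $S\setminus\{s\}$. By (2), the transition that it provides is $s$. Hence $\eta$ has an $(S,N')$-descendant obtained by finally appending $s$.

By repeating this, we can append every transition of $S$ as often as we wish. We call this *waiting*. It shows in particular that $S$ is strongly connected and touches the last state of every descendant.

**Step 2: fixing the periods.** Replace $\xi$ by a descendant that minimizes $\dim(E_{\xi S}/W_{\xi S})$, and put $W=W_{\xi S}$. Replace $N$ by a common multiple of itself and the modulus of Lemma 3.4. Let $\theta$ be the threshold of that lemma.

Let $\eta$ be a descendant. Clearly $E_{\eta S}\subseteq E_{\xi S}$. Remark 5.4 applied to $\eta S$, together with Lemma 3.4, gives $W\cap E_{\eta S}\subseteq W_{\eta S}$. By minimality,
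$$W_{\eta S}=W\cap E_{\eta S}.\tag{3}$$

Wait until each transition of $S$ has been appended $\theta$ times. Call the descendants of the resulting scheme *ripe*. Fix a ripe scheme $\eta$ with the least possible number $m$ of blocks. Let $q$ be its last state, and write $x=x_\eta$. The symbols of its last block are called *top symbols*.

By Remark 5.4 and Lemma 3.4, the following holds for all $n,n'\in U_N(\eta)$ and all $S$-flows $f\equiv f'\pmod N$ from $q$ to a state $q'$:
$$x(n)+f-x(n')-f'\in W\ \Longrightarrow\ x(n)+f\sim_{q'}x(n')+f'.\tag{4}$$

For paths $\pi$ in $S$ and transitions $t\notin S$, the following schemes are solved:

- (a) $(\eta{\downarrow}k)\pi$, for $k\in U_N(r_m)$;
- (b) $\eta[r']\pi t$, for $r'\equiv r_m\pmod N$;
- (c) $\eta G\pi t$, for any counts of $G$, whenever $G$ is over $S$ and satisfies (F1) and (F2) modulo $W$.

For (a), an unsolved scheme of this form would be ripe and would have fewer than $m$ blocks. For (b) and (c), suppose that the scheme is unsolved. By Lemma 5.3(1) it remains unsolved when $t$ is removed. It is also free; in case (c) this follows from Lemma 3.3(3) and (3). Removing $t$ therefore gives a descendant, contrary to (2).

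If $m\ge1$, some top symbol lies outside $W$. Otherwise, by (4), we could solve $\eta$ by erasing its last block from the stack and starting a solver of type (a).

Let $Z$ be the space spanned by the cycles of $S$. We distinguish three cases.

**Step 3: $Z$ has dimension at least $2$ modulo $W$.** The block $S$ satisfies (F1) modulo $W$. It also satisfies (F2): take a top symbol outside $W$ and a simple cycle of $S$ independent of it modulo $W$.

By (c) and Lemma 5.3(2), there is a multiple $N'$ of $N$ with the following property. For every simple path $\pi$ in $S$ from $q$ and every $t\notin S$, one machine solves $\eta S\pi t$ whenever the counts for $\eta$ lie in $U_{N'}(\eta)$ and all counts for $S$ are at least $N'$.

Under the same conditions, a machine solves $\eta S\pi$. It keeps a simple path from $q$ in its finite control and extends it with the input. Whenever a simple cycle closes, it removes the cycle from the path and pushes it. When it reads some $t\notin S$, it starts the appropriate solver.

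Starting from $\eta$, wait with modulus $N'$ until each transition of $S$ has been appended more than $N'|A_S|$ times. Let $\eta'$ be the critical scheme obtained. All schemes in this chain are ripe, so they have at least $m$ blocks. Hence the first $m$ blocks are never removed, and their counts are unchanged modulo $N'$.

The rest of $\eta'$ consists of paths and blocks over $S$. The total vector of these paths can be written
$$\psi(\pi)+\sum_{c\in A_S}k_c\psi(c),$$
with $\pi$ a simple path and $k\ge N'$. Each symbol of the additional blocks is a sum of simple cycles of $S$. By Lemma 5.3(3), the machine for $\eta S\pi$ gives a solver for $\eta'$. This is a contradiction.

**Step 4: $m\ge1$, and modulo $W$ the top symbols and $Z$ span a line, with the top symbols on one closed half-line.** Choose an integer linear form $h$ that is non-negative on the top symbols and whose kernel, within the span of these symbols and $Z$, consists of the vectors of $W$. Let $D$ be $N$ times the product of the positive values $h(c)$ of the top symbols.

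We describe a solver for $\eta$. It keeps a stack for some $n\in U_N(\eta)$ and, in its finite control, a path $\pi$ in $S$ from $q$. Its invariant is that the remaining input should be accepted exactly when it lies in $R(q',x(n)+\psi(\pi))$, where $q'$ is the last state of $\pi$.

Input transitions of $S$ are appended to $\pi$. By the pigeonhole principle, there is $\ell$ such that every path of length $\ell$ in $S$ contains a non-empty cycle $\gamma$ with
$$\psi(\gamma)\equiv0\pmod N,\qquad h(\gamma)\equiv0\pmod D.\tag{5}$$

The solver keeps $|\pi|\le\ell$. When it reads $t\notin S$, it starts a solver of type (b). By Lemma 5.3(2), these solvers have a common modulus $N'$, which we take to be a multiple of $N$. They apply provided that the lower counts lie in $U_{N'}$, and that the top counts remain at least $N'$ and unchanged modulo $N$.

When $|\pi|=\ell$, the solver deletes a cycle $\gamma$ satisfying (5), and compensates on the stack as follows.

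- If $h(\gamma)\ge0$, it pushes $h(\gamma)/h(c_0)$ copies of a fixed top symbol $c_0$ with $h(c_0)>0$.
- If $h(\gamma)<0$, it moves top symbols one at a time into a buffer.
  - Whenever the buffer holds $N'+N$ copies of a symbol $c$ with $h(c)=0$, it discards $N$ of them.
  - As soon as the buffer holds $N'+|h(\gamma)|/h(c)$ copies of a symbol $c$ with $h(c)>0$, it discards $|h(\gamma)|/h(c)$ of them and pushes the buffer back.

The buffer is bounded. The top counts change by multiples of $N$ and never fall below $N'$. By (4), the invariant is preserved.

The stack may run out of top symbols before the compensation is complete. In that event, the top counts form a vector $k\in U_N(r_m)$ held in the buffer. The solver then keeps $\gamma$ and starts the solver of type (a) for $(\eta{\downarrow}k)\pi$.

Only finitely many solvers are called, and the lower counts are untouched until the call. So, for a sufficiently divisible modulus, this machine solves $\eta$. This is a contradiction.

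**Step 5: the remaining case.** Here $Z$ has dimension at most $1$ modulo $W$. Choose an integer linear form $h$ whose kernel on $Z$ is $Z\cap W$.

For each sign that $h$ takes on a cycle of $S$, there is a cycle of that sign on $q$, since $S$ is strongly connected. Passing to powers, we obtain cycles $v_+$ and $v_-$, for the signs that occur, with
$$\psi(v_\pm)\equiv0\pmod N,\qquad h(v_\pm)=\pm D$$
for a common $D\ge1$. If no sign occurs, let $D=1$.

These loops satisfy (F1) modulo $W$. They also satisfy (F2): if $m\ge1$ and every top symbol cancelled with $v_+$, or every top symbol cancelled with $v_-$, we would be in Step 4. So (c) applies to them.

The solver leaves the stack of $\eta$ untouched. Above it, it keeps a signed counter $j$, stored as $|j|$ copies of the loop $v$ that has the sign of $j$. It keeps a bounded path $\pi$ as in Step 4. Whenever it deletes a cycle $\gamma$ satisfying (5), it adds $h(\gamma)/D$ to $j$. By (4), the vector
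$$x(n)+|j|\psi(v)+\psi(\pi)$$
always has the required residual.

By (c) and Lemma 5.3(2), there is $N'$ such that the solvers for the schemes $\eta v\pi t$ apply whenever $|j|\ge N'$. On reading $t\notin S$, the machine starts one of them if $|j|\ge N'$. Otherwise it erases the counter and starts the solver of type (b) for the path $v^{|j|}\pi t$. Again only finitely many solvers are needed, so $\eta$ is solved. This last contradiction completes the proof. ∎

We can now characterize deterministic context-freeness. No hypothesis on $X$ has been used so far.

**Theorem 6.2.** For every constrained automaton, the following are equivalent.

1. Its language is a DCFL.
2. The intersection of its language with every bounded regular language is a DCFL.
3. It has no flat obstruction.

*Proof.* Clearly 1 implies 2. By Proposition 4.4, 2 implies 3.

Suppose that $L$ is not a DCFL, so that the empty scheme is critical. Apply Proposition 6.1 to the set of all transitions other than the end transitions. This gives a critical scheme ending in $q_f$. Choose such a scheme $\xi$ with the least number $m$ of blocks. We have $m\ge1$, because a scheme without blocks that ends in $q_f$ is solved.

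Suppose that all symbols of $G_m$ lie in $W_\xi$. Take $N$ from Lemma 3.2 and fix $k\in U_N(r_m)$. The scheme $\xi{\downarrow}k$ is free, so it is solved by minimality. Erasing the last block from the stack and starting its solver then solves $\xi$, which is impossible.

Hence $\xi$ is an obstruction, and Lemma 4.3 provides a flat one. ∎

Automata with one state show that conditions 1 and 2 are equivalent for every commutative language.

## 7 The Algorithm

From now on, $X$ is given by a quantifier-free formula. Let $N_0$ be the product of the moduli that occur in it.

### 7.1 Recognizing flat obstructions

**Lemma 7.1.** Given paths $u_0,\dots,u_m$ and loops $v_1,\dots,v_m$, we can decide whether some counts make them a flat obstruction.

*Proof.* For $z\in\mathbb N^T$, let $X^z$ be the set of those $x$ such that $x+tN_0z\in X$ for all large $t$. A formula for $X^z$ is obtained from the formula for $X$ by replacing each inequality whose linear part does not vanish on $z$ with its eventual truth value. Thus $X^z$ only depends on the signs of these linear parts at $z$.

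Let $\xi$ be a scheme with last state $q$, and let $z$ be a non-negative integer combination of its symbols. Let $Y_q$ be the set of vectors of paths from $q$ to $q_f$, which is effectively Presburger-definable. Put
$$F_{\xi,z}=\{(n,y);\ y\in Y_q,\ \ x_\xi(n)+y\in X\,\Delta\,X^z\}.$$

Then $z$ is a period if and only if, for some $N$, no $(n,y)\in F_{\xi,z}$ has $n\in U_N(\xi)$. For the forward implication, add the period repeatedly. For the converse, take $N$ divisible by $N_0$, and use that $X^z$ is invariant under the addition of $Nz$.

A flat scheme $\zeta$ ending in $q_f$ is an obstruction exactly when:

- $v_1$ is not a period of $\zeta_1$;
- for $j>1$, no $\alpha v_{j-1}+\beta v_j$ with $(\alpha,\beta)\in\mathbb N^2\setminus\{0\}$ is a period of $\zeta_j$;
- $v_m$ is not a period of $\zeta$.

It suffices to test one pair $(\alpha,\beta)$ for each sign pattern. For each $j$, the number of patterns is linear in the size of the formula. We therefore obtain finitely many Presburger sets $F$. We must decide whether there is $r\in\widehat{\mathbb Z}^m$ such that the first projection of each $F$ meets every $U_N(r)$, with $r$ restricted to the relevant coordinates.

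We claim that this is equivalent to the following condition.

> (∗) There is $r\in\mathbb Z^m$ and, for each $F$, there are integer vectors $y$, $d\ge1$ and $e\ge0$ such that $(r+td,\,y+te)\in F$ for all large $t$.

If (∗) holds, take $t$ to be a large multiple of $N$.

Conversely, let $r$ be a profinite solution. The sets $U_{N!}(r)$ are nested. Hence each $F$ has a linear component $b+\sum_i\mathbb Np_i$ whose first projection meets all of them. The first projection of $\sum_ip_i$ is then positive.

Consider the linear system which says that an unknown vector $r$ agrees with the first projection of $b+\sum_i\lambda_ip_i$, simultaneously for all $F$. This system is solvable modulo every $N$. By the Smith normal form, it is solvable over $\mathbb Z$. Take $y$ to be the second projection of $b+\sum_i\lambda_ip_i$, and take $(d,e)=\sum_ip_i$. This proves (∗).

Finally, give $F$ a quantifier-free formula. We may require $(d,e)$ to be divisible by its moduli. For large $t$, its congruences can then be evaluated at $(r,y)$. An inequality $g\ge c$ becomes
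$$g(d,e)>0\ \vee\ \bigl(g(d,e)=0\wedge g(r,y)\ge c\bigr).$$
So (∗) is an existential Presburger sentence. ∎

### 7.2 Letter-bounded languages

**Proposition 7.2.** Given a quantifier-free formula with binary coefficients that defines $X\subseteq\mathbb N^k$, it is coNP-complete to decide whether $\{a_1^{x_1}\cdots a_k^{x_k};\ x\in X\}$ is a DCFL. The dimension $k$ is part of the input.

*Proof.* Separators between consecutive powers can be inserted and removed by sequential maps. We may therefore use a chain of $k$ states in which the $i$-th state carries the self-loop $a_i$.

In a flat obstruction, consider all the loops $a_i^{g_1},\dots,a_i^{g_l}$ at one state, with counts $r_1,\dots,r_l$. Replace them by the single loop $a_i$ with count $\sum_jg_jr_j$, keeping the fixed paths. Do this at every state that has loops.

The new prefix ending at this loop precedes the old prefix ending at $a_i^{g_l}$. The latter precedes the old prefix ending at $a_i^{g_1}$, because any surplus of letters $a_i$ can be appended as a cycle. By Lemma 3.3, no cancellation is created. The whole new scheme also precedes the old one. So the new scheme is an obstruction.

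It remains to guess the non-empty set of states that have a loop, and to treat the exponents in the fixed paths as existential variables. The sets $Y_q$ have short quantifier-free formulas. The sign patterns have representatives $(\alpha,\beta)$ of polynomial size. Hence (∗) is an existential Presburger sentence of polynomial size, and its truth can be checked in NP [S]. The upper bound follows from Theorem 6.2.

For the lower bound, consider the formula $\varphi(y)\wedge z_1=z_2=z_3$. If $\varphi$ is unsatisfiable, the language is empty. Otherwise one of its quotients contains a copy of $\{a^nb^nc^n\}$ as its intersection with a regular language, so the language is not context-free. ∎

### 7.3 The general case

**Remark 7.3.** Determinism of the Parikh automaton cannot simply be dropped. Universality is undecidable for nondeterministic Parikh automata [KR], and Greibach's classical argument applies. For $M\subseteq\Sigma^*$ with $a,b,c\in\Sigma$, the language $M\#\Sigma^*\cup\Sigma^*\#\{a^nb^nc^n\}$ is a DCFL if and only if $M=\Sigma^*$.

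We can decide whether a given DPDA accepts $L$. First, we check that it only accepts paths from $q_0$ to $q_f$. Next, we apply Parikh's theorem to the paths that it accepts and to the paths that it rejects; both sets are effectively context-free. The first set must have all its vectors in $X$, and the second must have none.

The algorithm runs two enumerations in parallel. One lists DPDAs until it finds one that accepts $L$. The other lists sequences of paths and loops until Lemma 7.1 finds a flat obstruction. By Theorem 6.2, exactly one of them stops.

Bounded context-free languages are effectively bounded semilinear [GS1]. Bounded semilinear languages can be converted into deterministic Parikh automata [CFM1]. We arrive at our main result.

**Theorem 7.4.** It is decidable whether a deterministic Parikh automaton accepts a deterministic context-free language. When it does, an equivalent DPDA can be computed. In particular, deterministic context-freeness is decidable for bounded semilinear languages, for bounded languages given by context-free grammars, and for commutative semilinear languages.
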